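# A short proof of existence and regularity for Dirichlet eigenvalue minimizers under a perimeter constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis and Velichkov proved that suitable increasing functions of Dirichlet eigenvalues attain their minimum among open sets of given perimeter. They also proved that minimizers are bounded, connected, and of class $C^{1,\alpha}$ outside a set of dimension $d-8$. We give a short proof under weaker hypotheses. One inequality, obtained from the coarea formula, shows that on outward minimizing sets the eigenvalues are locally Lipschitz for the $L^1$ distance. This reduces the theorem to elementary comparisons and the classical regularity theorem for almost minimal boundaries.

## 1. Introduction

Fix $d\ge2$ and $k\ge1$. Sets in $\mathbb R^d$ are measurable and, unless stated otherwise, of finite measure. We write $P$ for the De Giorgi perimeter. For a nonempty open set $\Omega$, let $\lambda(\Omega)=(\lambda_1(\Omega),\dots,\lambda_k(\Omega))$ be its first $k$ Dirichlet eigenvalues. For vectors, $x\le y$ and $x<y$ mean that the inequality holds in *every* coordinate. For any set $E$, define the open set
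$$E^\circ=\{x:\ |B_r(x)\setminus E|=0\text{ for some }r>0\}.$$

**Theorem 1.** *Let $F:(0,\infty)^k\to\mathbb R$ be lower semicontinuous, with $F(x)<F(y)$ whenever $x<y$. Then the problem*
$$\min\{F(\lambda(\Omega)):\ \Omega\subset\mathbb R^d\text{ open},\ P(\Omega)=1,\ |\Omega|<\infty\}\tag{1}$$
*has a solution. For every solution $\Omega$, the set $\Omega^\circ\supset\Omega$ is a solution that differs from $\Omega$ by a null set. It is connected, and its diameter is at most a constant $D(d,k)$. Its boundary is $C^{1,\alpha}$ for every $\alpha\in(0,1)$, outside a closed set of Hausdorff dimension at most $d-8$.*

Passing to $\Omega^\circ$ is the usual choice of representative, implicit in [DV] and explicit in [DLPV]. It cannot be avoided, since deleting a point from a solution gives another solution.

### Previous results

Bucur, Buttazzo and Henrot [BBH] treated $\lambda_2$ in the plane, and proved existence of generalized solutions in a bounded box in any dimension.

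De Philippis and Velichkov [DV, Theorems 1.1 and 1.2] proved existence, boundedness, connectedness and regularity for the cost $f(\lambda_{k_1},\dots,\lambda_{k_p})$. They assume that $f$ is coercive and locally Lipschitz, and that locally $f(y)-f(x)\ge a|y-x|$ for $x\le y$, with $a>0$. Their theorems follow from Theorem 1 by taking $k=\max k_i$ and $F(x)=f(x_{k_1},\dots,x_{k_p})$.

De Philippis, Lamboley, Pierre and Velichkov [DLPV] extended that method to problems with a volume constraint. The surgery theorem of Bucur and Mazzoleni [BM] gives another way to confine minimizing sequences, but does not address regularity. Bogosel [Bo] started from [DV] and proved that the regular part of the boundary is analytic for the cost $\lambda_k$. To my knowledge, the method of [DV, DLPV] is the only earlier route to the full theorem.

### What is new

The main new step is the estimate
$$(1-C|\Omega\setminus U|)\,\lambda(U)\le\lambda(\Omega)$$
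for outward minimizing sets $\Omega$ and $U$ (Proposition 6). Lamboley and Prunier [LP] proved an estimate of this type for convex bodies. Here it follows from a single inequality, (4) below, which also gives the Lipschitz bound for eigenfunctions. The proof changes as follows.

| Step | In [DV] | Here |
|---|---|---|
| Setting | Relaxed eigenvalues of measurable sets, then a capacity argument | Ordinary eigenvalues of open sets |
| Lipschitz bound | Hölder iteration and viscosity solutions | Inequality (4) |
| Almost minimality and boundedness | Resolvent estimates, torsion subsolutions, two cutting arguments | One competitor (Proposition 7) |
| Existence | Concentration-compactness and two inductions | Compactness in a fixed ball |
| Connectedness | Regularity theory and tangent cones | The isoperimetric inequality |

The proof also dispenses with coercivity, Lipschitz continuity and quantitative monotonicity of the cost. Its constants do not depend on the cost.

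Several ideas are borrowed, and all are proved here in the form needed. Section 2 is classical; see, for example, [CN, FM]. The use of outward minimality, a quadratic function of the distance as a barrier, and the sliding of components come from [DV]. Lemma 4(a) appears for bounded hulls, with the same proof, in Zhao [Z, Lemma 2.1]. Improving all the first $k$ eigenvalues at once follows [MP, BM].

### Standard facts used

**(T1)** We use the basic properties of perimeter [M, Part II]:

- lower semicontinuity and compactness in $L^1_{\rm loc}$;
- submodularity, $P(A\cap E)+P(A\cup E)\le P(A)+P(E)$;
- the isoperimetric inequality $P(E)\ge d\omega^{1/d}|E|^{1-1/d}$, where $\omega=|B_1|$;
- the coarea formula $\int|\nabla w|=\int_0^\infty P(\{w\ge t\})\,dt$ for $0\le w\in W^{1,1}(\mathbb R^d)$;
- the identity $P(E\cap B_r)+P(E\setminus B_r)=P(E)+2\frac{d}{dr}|E\cap B_r|$ for a.e. $r$, valid also when $|E|=\infty$.

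**(T2)** A Dirichlet eigenfunction with eigenvalue $\sigma$ satisfies $\|u\|_\infty\le C_d\sigma^{d/4}\|u\|_2$ [D, Example 2.1.8]. A smooth function on $B_r(x)$ satisfies $|\nabla u(x)|\le C_d(r^{-1}\sup|u|+r\sup|\Delta u|)$ [GT, Theorem 3.9].

**(T3)** Suppose that $P(U)<\infty$ and that $P(U)\le P(E)+\Lambda|U\triangle E|$ for all $E$. Then
$$\{x:\ 0<|U\cap B_r(x)|<|B_r|\text{ for all }r>0\}$$
is a $C^{1,\alpha}$ hypersurface for every $\alpha<1$, outside a closed set of dimension at most $d-8$ (empty if $d\le7$). See [T] or [M, Theorems 21.8 and 28.1] for $\alpha<1/2$, and [A, Theorem 4.7.4] for all $\alpha<1$.

Only (T3) is deep. It does not involve eigenvalues, and the earlier proofs rely on the same regularity theory.

Throughout, $B$ is a ball of perimeter $1$, $\rho_B$ is its radius, and $L=\lambda_k(B)$. The constants $M,K,C,N,D,R$ depend only on $d$ and $k$. Functions in $H^1_0$ are extended by zero.

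## 2. Outward minimizing sets

A set $A$ of finite perimeter is *outward minimizing* if $P(A)\le P(E)$ for every $E\supset A$ of finite measure. Balls are outward minimizing, by the isoperimetric inequality. Put
$$\mathcal M=\{U:\ U\text{ is outward minimizing},\ U=U^\circ,\ P(U)\le1\}.$$
Every $U\in\mathcal M$ is open and satisfies $|U|\le|B|$.

**Lemma 2.** *Let $E$ have finite perimeter and possibly infinite measure. Let $\Lambda\ge0$, $x\in\mathbb R^d$ and $m(r)=|E\cap B_r(x)|$. Suppose that for all $r>0$,*
$$m(r)>0\quad\text{and}\quad P(E)\le P(E\setminus B_r(x))+\Lambda m(r).$$
*Then $m(r)\ge4^{-d}|B_r|$ whenever $\Lambda r\le1$.*

*Proof.* For a.e. such $r$, (T1) and the bound $m\le\omega r^d$ give
$$d\omega^{1/d}m^{1-1/d}\le P(E\cap B_r(x))\le2m'+\Lambda m\le2m'+\omega^{1/d}m^{1-1/d}.$$
Hence $(m^{1/d})'\ge\omega^{1/d}/4$. Integrate. ∎

**Lemma 3.**

*(a) Outward minimality is preserved by countable intersections, and by $L^1$ limits of sequences with bounded perimeter.*

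*(b) If $A$ is outward minimizing, then $|A\triangle A^\circ|=0$. In particular, $A^\circ\in\mathcal M$ if also $P(A)\le1$.*

*(c) Let $\Omega$ be open with $P(\Omega)\le1$, and let $\Lambda\in(0,\infty]$. Then the functional $E\mapsto P(E)+\Lambda|\Omega\setminus E|$, with $\infty\cdot0=0$, attains its minimum over all sets at some member of $\mathcal M$.*

*Proof.* (a) By submodularity, an outward minimizing set $A$ satisfies
$$P(A\cap E)\le P(E)\quad\text{for all }E.$$
Conversely, this condition implies outward minimality: take $E\supset A$. The condition passes to finite intersections by iteration, and to $L^1$ limits by lower semicontinuity. A countable intersection is the $L^1$ limit of finite intersections, whose perimeters are nonincreasing.

(b) The set $A^\circ$ is a countable union of balls contained in $A$ up to null sets, so $|A^\circ\setminus A|=0$. If $x\notin A^\circ$, Lemma 2 applies to $E=\mathbb R^d\setminus A$ with $\Lambda=0$. Thus $x$ is not a density point of $A$, and $|A\setminus A^\circ|=0$.

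(c) A minimizing sequence has bounded perimeter, hence bounded measure. A subsequence converges in $L^1_{\rm loc}$ and a.e. By Fatou's lemma and lower semicontinuity, the limit $A$ has finite measure and is a minimizer. Enlarging $A$ does not increase $|\Omega\setminus A|$, so $A$ is outward minimizing. Take $A^\circ$. ∎

For $\Lambda=\infty$, we call a minimizer $H\in\mathcal M$ a *hull* of $\Omega$. It contains $\Omega$, because $\Omega$ is open and $H=H^\circ$. Hence, for nonempty $\Omega$,
$$P(H)\le P(\Omega),\qquad\lambda(H)\le\lambda(\Omega).\tag{2}$$

## 3. One inequality and its consequences

For $U\in\mathcal M$ put
$$\delta(x)=\operatorname{dist}(x,U^c),\qquad\rho=\max\delta,\qquad\psi=\rho\delta-\tfrac12\delta^2.\tag{3}$$
Since $|U|\le|B|$, the sets $\{\delta\ge t\}$ with $t>0$ are compact, and $\rho\le\rho_B$. We have $|\nabla\delta|=\mathbf 1_U$ a.e. and $0\le\psi\le\min(\rho\delta,\rho^2/2)$. Also $\psi\in H^1_0(U)$, since it is the $H^1$ limit of the functions $(\psi-\varepsilon)_+$, which have compact support in $U$.

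**Lemma 4.** *Let $U\in\mathcal M$.*

*(a) For every $t>0$, the set $\{\delta\ge t\}$ is outward minimizing.*

*(b) If $0\le\varphi\in H^1(\mathbb R^d)$ vanishes outside a set of finite measure, then*
$$\int_U\varphi\ \le\ \int_U\nabla\psi\cdot\nabla\varphi+\rho\int_{U^c}|\nabla\varphi|.\tag{4}$$

*Proof.* (a) The set $A=\bigcap_{y\in\mathbb Q^d\cap B_t}(U-y)$ contains $\{\delta\ge t\}$, and it is outward minimizing by Lemma 3(a). The continuous function $y\mapsto|A\setminus(U-y)|$ vanishes at the rational points of $B_t$, hence on all of $B_t$. By Fubini's theorem, $|B_t(x)\setminus U|=0$ for a.e. $x\in A$. For such $x$ we have $B_t(x)\subset U^\circ=U$, that is, $\delta(x)\ge t$. So $A=\{\delta\ge t\}$ up to a null set.

(b) Let $\eta=(\rho-\delta)\varphi$, a nonnegative function in $W^{1,1}(\mathbb R^d)$. For $\varepsilon>0$, part (a) and the coarea formula give
$$\int|\nabla\delta|=\int_0^\infty P(\{\delta\ge t\})\,dt\le\int_0^\infty P(\{\delta+\varepsilon\eta\ge t\})\,dt=\int|\nabla\delta+\varepsilon\nabla\eta|.$$
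Take the right derivative at $\varepsilon=0$. The difference quotients are dominated by $|\nabla\eta|$, and $|\nabla\delta|=\mathbf 1_U$, so
$$0\le\int_U\nabla\delta\cdot\nabla\eta+\int_{U^c}|\nabla\eta|.$$
Almost everywhere in $U$ we have $\nabla\delta\cdot\nabla\eta=\nabla\psi\cdot\nabla\varphi-\varphi$. Almost everywhere in $U^c$ we have $\nabla\eta=\rho\nabla\varphi$. This proves (4). ∎

For a nonempty open set $\Omega$ and $j\le k$, let $S_j$ be the $L^2$ unit sphere in the span of its first $j$ eigenfunctions.

**Lemma 5.** *If $\Omega\in\mathcal M$ and $\lambda_1(\Omega)\le L$, then $|u|\le K$ and $|\nabla u|\le K$ in $\Omega$ for all $u\in S_k$.*

*Proof.* We use (3) and (4) with $U=\Omega$. For $\varphi\in H^1_0(\Omega)$, the last term of (4) vanishes.

Taking for $\varphi$ a nonnegative first eigenfunction gives
$$\int\varphi\le\lambda_1(\Omega)\int\psi\varphi\le\tfrac12L\rho^2\int\varphi.$$
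So $\Omega$ contains a ball of radius $\sqrt{2/L}$, and $\lambda_k(\Omega)\le L\lambda_k(B_1)/2$. By (T2), there is a constant $M$ such that $|u|\le M$ and $|\Delta u|\le M$ in $\Omega$ for all $u\in S_k$.

Next take $\varphi=(u-M\psi)_+\in H^1_0(\Omega)$. By (4),
$$\int|\nabla\varphi|^2=\int\nabla u\cdot\nabla\varphi-M\int\nabla\psi\cdot\nabla\varphi\le\int_\Omega(-\Delta u-M)\varphi\le0.$$
Thus $\varphi=0$. The same argument applies to $-u$, so $|u|\le M\psi\le M\rho\delta$.

Finally, let $x\in\Omega$ and $r=\delta(x)$. On $B_r(x)$ we have $|u|\le2M\rho r$. Hence (T2) gives $|\nabla u(x)|\le3C_dM\rho_B$. ∎

Set $C=2(1+\rho_B)K^2$.

**Proposition 6.** *Let $\Omega,U\in\mathcal M$ with $\lambda_1(\Omega)\le L$. If $\theta:=1-C|\Omega\setminus U|$ is positive, then $U\ne\emptyset$ and $\theta\lambda(U)\le\lambda(\Omega)$.*

*Proof.* Let $j\le k$ and $u\in S_j$. Define $v\in H^1_0(U)$ by
$$\int\nabla v\cdot\nabla\zeta=\int\nabla u\cdot\nabla\zeta\quad\text{for all }\zeta\in H^1_0(U).$$
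Then $v$ depends linearly on $u$, and $\int|\nabla v|^2\le\int|\nabla u|^2\le\lambda_j(\Omega)$.

The function $h=u-v$ is harmonic in $U$, so $|h|$ is subharmonic there. Since $0\le\psi\in H^1_0(U)$, it follows that $\int_U\nabla\psi\cdot\nabla|h|\le0$. Almost everywhere in $U^c$ we have $h=u$ and $\nabla h=\nabla u$. Now (4) with $\varphi=|h|$ and Lemma 5 give
$$\int_{\mathbb R^d}|h|\le\int_{U^c}\big(|u|+\rho|\nabla u|\big)\le(1+\rho_B)K\,|\Omega\setminus U|.$$
Therefore
$$\int v^2\ge1-2\int uh\ge1-2K\int|h|\ge\theta.$$
So $u\mapsto v$ maps the span of the first $j$ eigenfunctions onto a $j$-dimensional subspace of $H^1_0(U)$. On this subspace the Rayleigh quotient is at most $\lambda_j(\Omega)/\theta$. The min–max principle concludes the proof. ∎

## 4. Improving all the eigenvalues at once

For a nonempty open set $U$ of finite perimeter, put
$$\mu(U)=P(U)^{2/(d-1)}\lambda(U).$$
This is the eigenvalue vector of $U$ after rescaling it to perimeter $1$. From now on, $\Lambda=dC$.

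**Proposition 7.** *Let $\Omega\in\mathcal M$ with $\lambda_1(\Omega)\le L$. Let $U\in\mathcal M$ minimize $P(E)+\Lambda|\Omega\setminus E|$ over all sets $E$, as in Lemma 3(c). Then $U\neq\emptyset$,*
$$\mu(U)\le(1-C|\Omega\setminus U|)\,\mu(\Omega),\tag{5}$$
*and*
$$P(U)\le P(E)+\Lambda|U\setminus E|\quad\text{for all }E.\tag{6}$$

*Proof.* Minimality gives (6), because $|\Omega\setminus E|-|\Omega\setminus U|\le|U\setminus E|$.

Let $m=|\Omega\setminus U|$. Comparison with $E=\Omega$ gives $P(U)+dCm\le P(\Omega)\le1$. Hence $\theta=1-Cm>0$, and by Bernoulli's inequality
$$P(U)\le(1-dCm)P(\Omega)\le\theta^dP(\Omega).$$
Proposition 6 now gives $U\neq\emptyset$ and $\mu(U)\le\theta^{\frac{2d}{d-1}-1}\mu(\Omega)\le\theta\mu(\Omega)$. ∎

**Lemma 8.** *Let $U$ be an open set with $P(U)\le1$ that satisfies (6). Then $U$ is a union of at most $N$ open sets of diameter at most $D$, at positive distances from one another.*

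*Proof.* Let $r=1/\Lambda$. By Lemma 2, $|U\cap B_r(x)|\ge4^{-d}|B_r|$ for every $x\in U$. So a maximal disjoint family of such balls has at most $N=4^d|B|/|B_r|$ members. The concentric closed balls of radius $2r$ cover $U$. The components of their union are disjoint compact sets of diameter at most $D=4Nr$. Intersect these components with $U$. ∎

## 5. Proof of Theorem 1

The function $F$ is nondecreasing: if $x\le y$, then $F(x)\le\liminf_{t\uparrow1}F(tx)\le F(y)$.

If $\lambda_1(\Omega)>L$, then $\lambda(B)<\lambda(\Omega)$, so the ball $B$ is strictly better than $\Omega$. In (1) we may therefore restrict attention to sets with $\lambda_1\le L$.

### Existence

Let $(\Omega_n)$ be a minimizing sequence with $\lambda_1(\Omega_n)\le L$. Apply Proposition 7 to a hull of $\Omega_n$, and rescale the resulting set to perimeter $1$. By (2) and (5), we obtain a set $U_n$ with $\lambda(U_n)\le\lambda(\Omega_n)$. It still satisfies (6), because dilation by a factor $t\ge1$ replaces $\Lambda$ by $\Lambda/t$.

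Translate the pieces of $U_n$ given by Lemma 8 into a fixed ball $B_R$, keeping them at positive distances. This changes neither the perimeter nor the eigenvalues. Take a hull of the new set and intersect it with $B_R$. By Lemma 3(a), the result $V_n$ satisfies
$$V_n\in\mathcal M,\qquad V_n\subset B_R,\qquad\lambda(V_n)\le\lambda(\Omega_n).$$

By compactness and Lemma 3(a),(b), a subsequence converges in $L^1$ to some $V\in\mathcal M$. Thus $\theta_n=1-C|V_n\setminus V|\to1$. Proposition 6 shows that $V\ne\emptyset$ and that, for large $n$,
$$\theta_n\mu(V)\le\theta_n\lambda(V)\le\lambda(V_n)\le\lambda(\Omega_n).$$
Since $F$ is nondecreasing and lower semicontinuous, $F(\mu(V))\le\liminf F(\lambda(\Omega_n))$. So $V$, rescaled to perimeter $1$, solves (1).

### Boundedness and regularity

Let $\Omega$ be any solution. By the strict monotonicity of $F$,
$$\text{no nonempty open set }V\text{ of finite perimeter has }\mu(V)<\lambda(\Omega).\tag{7}$$
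By (2) and (7), a hull of $\Omega$ has perimeter $1$. This means that $\Omega$ is outward minimizing. By Lemma 3(b), $\Omega^\circ$ belongs to $\mathcal M$ and differs from $\Omega$ by a null set. It contains $\Omega$, so it is also a solution. From now on we assume $\Omega=\Omega^\circ$.

Let $U$ be given by Proposition 7. Then (5) and (7) force $|\Omega\setminus U|=0$. Outward minimality of $\Omega$ and minimality of $U$ give
$$P(\Omega)\le P(U)\le P(E)+\Lambda|\Omega\setminus E|\quad\text{for all }E.$$
So $\Omega$ itself satisfies (6), and it is bounded by Lemma 8. Since $\Omega=\Omega^\circ$, we have
$$\partial\Omega=\{x:\ 0<|\Omega\cap B_r(x)|<|B_r|\text{ for all }r>0\}.$$
Hence (T3) gives the asserted regularity of $\partial\Omega$.

### Connectedness

Suppose that $\Omega$ is the union of two disjoint nonempty open sets $A_1$ and $A_2$. We show that a small overlap of these sets improves every eigenvalue.

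Let $\delta=\operatorname{dist}(\cdot,\Omega^c)$. For $t>0$, the sets $A_i\cap\{\delta\ge t\}$ are compact and disjoint. Their perimeters therefore add up to $P(\{\delta\ge t\})$, which is at most $P(\Omega)=1$ by Lemma 4(a). Letting $t\to0$ gives $P(A_1)+P(A_2)\le1$.

The function $m(y)=|A_1\cap(A_2+y)|$ is continuous, vanishes at $0$, and has integral $|A_1||A_2|>0$. So it takes arbitrarily small positive values. Fix $y$ with $m=m(y)$ small and positive, and put $V=A_1\cup(A_2+y)$. With $c=d\omega^{1/d}$, submodularity and the isoperimetric inequality give
$$P(V)\le1-c\,m^{1-1/d}.$$

For $u\in S_j$, put $v=u\mathbf 1_{A_1}+(u\mathbf 1_{A_2})(\cdot-y)\in H^1_0(V)$. The two summands overlap only on a set of measure at most $m$, so Lemma 5 gives
$$\int v^2\ge1-2K^2m,\qquad\int|\nabla v|^2\le\lambda_j(\Omega)+2K^2m.$$
The map $u\mapsto v$ is linear, so by the min–max principle
$$\mu_j(V)\le\big(1-c\,m^{1-1/d}\big)^{2/(d-1)}\ \frac{\lambda_j(\Omega)+2K^2m}{1-2K^2m}\qquad(j\le k).$$
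Since $m=o(m^{1-1/d})$ as $m\to0$, the right side is less than $\lambda_j(\Omega)$ for every $j\le k$ when $m$ is small. This contradicts (7).

Thus $\Omega$ is connected, and Lemma 8 gives $\operatorname{diam}\Omega\le D$. ∎
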